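\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\newcommand{\U}{\mathrm{U}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Hadwiger theorems for the Heisenberg group and the CR sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generalized valuations on the Heisenberg group $\HH^n$ that are invariant under rigid motions and homogeneous under dilations. In each complex degree they form a space of dimension $2n(n+1)$, with one more dimension in the degrees of the Euler characteristic and of the volume. Those of positive degree that are singular only at characteristic covectors span a finite-dimensional space. For $n=1$, it is spanned by the volume and the first three coefficients of the sub-Riemannian Steiner formula. We also classify the generalized valuations on $S^{2n+1}$ that are invariant under all CR automorphisms.
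\end{abstract}

\thanks{{\it MSC classification}: 52B45, 53C65, 53C17, 32V05}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

A valuation is a functional $\mu$ on a suitable family of sets that satisfies
\[
\mu(X\cup Y)+\mu(X\cap Y)=\mu(X)+\mu(Y).
\]
Hadwiger \cite{hadwiger} proved that the continuous, rigid motion invariant valuations on convex bodies in $\R^m$ are spanned by the $m+1$ coefficients of Steiner's formula for the volume of a parallel body. The theorem explains why many different geometric constructions lead to the same few functionals.

Classifications of this kind are now known in many geometries. Alesker \cite{alesker_un} found that the translation and $\U(n)$-invariant continuous valuations on $\C^n$ form a space of dimension $\binom{n+2}{2}$. For other compact groups see \cite{bernig_su,bernig_quat}, and for spherical and hyperbolic space see \cite{knoerr_sphere,knoerr_hyp,wang_wu}. When the isotropy group is not compact, the appropriate objects are the \emph{generalized valuations} of \cite{alesker4}, which are related to smooth valuations as distributions are to functions. They were classified for the Lorentz group by Alesker and Faifman \cite{alesker_faifman}, and for all indefinite orthogonal groups by Bernig and Faifman \cite{bernig_faifman}.

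The Heisenberg group is the flat model of contact sub-Riemannian geometry, and several candidates for its intrinsic volumes have appeared. Balogh, Ferrari, Franchi, Vecchi and Wildrick \cite{bffvw} proved a Steiner formula away from the characteristic points of a surface, and Barilari, Bellini and Rossi \cite{bbr} recently treated surfaces with such points. A Gauss--Bonnet theorem is given in \cite{btv} and a Crofton formula in \cite{chl}. This raises Hadwiger's question for the Heisenberg group: how many invariant valuations are there, and are the Steiner coefficients characterized by their symmetries? As far as we know, this question has been open, even in dimension three.

The closest earlier work is by Faifman \cite{faifman_contact}. On every contact manifold of dimension $2n+1$ he constructed $n+1$ generalized valuations, which evaluate a hypersurface by a sum over its characteristic points, and he characterized them by invariance under contactomorphisms. He also classified the translation-invariant generalized valuations on the dual of the Heisenberg algebra that are invariant under its automorphisms. These results involve neither a metric nor a complex structure. In particular, the horizontal perimeter is not among his valuations.

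\subsection{Results}

Let $n\geq1$ and let $\HH=\HH^n=\C^n\times\R$ be the Heisenberg group. Its group of rigid motions is $G=\HH\rtimes\U(n)$, its dilations are $\delta_\lambda(z,t)=(\lambda z,\lambda^2t)$, and its homogeneous dimension is $Q=2n+2$. All valuations are complex-valued. For $k\in\C$, set
\[
\cV_k=\{\psi\in\cV^{-\infty}(\HH)^G:\ \delta_\lambda^*\psi=\lambda^k\psi\text{ for all }\lambda>0\}.
\]
The Euler characteristic $\chi$ has degree $0$ and the volume has degree $Q$. Since $\U(n)$ is not transitive on the sphere of covectors, invariance under $G$ alone leaves an infinite-dimensional space. Homogeneity reduces it to a finite-dimensional one, whose dimension is almost independent of the degree.

\begin{MainTheorem}\label{thm_all}
For every $k\in\C$,
\[
\dim\cV_k=\begin{cases}2n(n+1)+1&\text{if }k=0\text{ or }k=Q,\\ 2n(n+1)&\text{otherwise.}\end{cases}
\]
\end{MainTheorem}

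A covector is \emph{characteristic} if it annihilates the contact distribution. The sub-Riemannian norm of covectors is smooth exactly at the non-characteristic ones. We therefore call a generalized valuation \emph{regular} if it is smooth at all non-characteristic covectors (see Section \ref{subsec_heis}). Let $\cR_k\subset\cV_k$ be the subspace of regular valuations. Define integers $c_j$ by
\begin{equation}\label{eq_P}
P(x)=\sum_{j=0}^{2n+1}c_jx^j=(1+x^3)\,\frac{(1-x^n)(1-x^{n+1})}{(1-x)(1-x^2)}.
\end{equation}

\begin{MainTheorem}\label{thm_regular}
Let $\operatorname{Re}k>0$. Then $\cR_k=0$ unless $k\in\{1,\dots,Q\}$. The space $\cR_Q$ is spanned by the volume, $\cR_{Q-1}$ is spanned by the horizontal perimeter, and
\[
\dim\cR_k=c_k+c_{k+1}+\dots+c_{2n+1},\qquad 1\leq k\leq Q-1.
\]
Together these spaces have dimension $1+\frac12n(n+1)(2n+1)$.
\end{MainTheorem}

In dimension three the answer takes the same form as Hadwiger's. For a smooth domain $X\subset\HH^1$, let $d\mathcal P$ be the horizontal perimeter measure of $\partial X$ and $\mathsf H$ its horizontal mean curvature. Let $s$ be the vertical component of the outer conormal, scaled so that its horizontal part has length one.

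\begin{Corollary}\label{cor_three}
For $n=1$, the spaces $\cR_4,\cR_3,\cR_2,\cR_1$ are one-dimensional, and are spanned respectively by
\[
\vol(X),\qquad\int_{\partial X}d\mathcal P,\qquad\int_{\partial X}\mathsf H\,d\mathcal P,\qquad\int_{\partial X}s^2\,d\mathcal P.
\]
Up to exact forms, the last three integrands are the coefficients of $r$, $r^2/2$ and $r^3/6$ in the local Steiner formula for the Carnot--Carath\'eodory distance.
\end{Corollary}

The one-point compactification of $\HH^n$ is the CR sphere $S^{2n+1}$, whose automorphism group is $\mathrm{PU}(n+1,1)$. Here invariance is the only assumption needed.

\begin{MainTheorem}\label{thm_cr}
We have
\[
\dim\cV^{-\infty}(S^{2n+1})^{\mathrm{PU}(n+1,1)}=n^2+3n+1.
\]
This space is spanned by $\chi$ and the valuations $\psi_\ell^\pm$ of \eqref{eq_psi_l}, which are canonically defined on every strictly pseudoconvex CR manifold. The elements that are also invariant under complex conjugation form a subspace of dimension $\binom{n+2}{2}$.
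\end{MainTheorem}

Thus the $n+1$ contact valuations extend to a family of CR invariant valuations that has the same dimension as Alesker's space for $\U(n)$.

All three theorems concern generalized valuations. We do not treat valuations on convex bodies that are merely continuous, and we do not determine $\cR_k$ for $\operatorname{Re}k\leq0$.

Two of our tools are taken from earlier work. The separate treatment of open and closed orbits on the sphere of covectors follows \cite{alesker_faifman,bernig_faifman,faifman_contact}. Counting invariant valuations by an alternating sum over the Rumin complex is the method of \cite{bernig_su,bernig_quat,abs}. For Theorem \ref{thm_all} we combine the two in an index computation, which avoids deciding which homogeneous forms extend across the closed orbits.

\section{Preliminaries}

\subsection{Valuations on manifolds}\label{subsec_val}

Let $M$ be an oriented manifold of dimension $2n+1$ and $\pi:\p_M\to M$ its cosphere bundle. Let $\alpha$ be a contact form on $\p_M$, and $\cI$ the ideal generated by $\alpha$ and $d\alpha$. A form is \emph{vertical} if it is a multiple of $\alpha$.

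The contact hyperplanes have dimension $4n$. Hence, modulo $\alpha$, multiplication by $d\alpha$ is injective on $j$-forms for $j\leq 2n-1$, and bijective for $j=2n-1$. It follows that a closed vertical form of degree at most $2n$ vanishes. Moreover, let $\omega$ be a $2n$-form, or a form of lower degree with $d\omega\in\cI$. Then there is a unique form $\tilde\omega$ such that $\tilde\omega-\omega$ and $d\tilde\omega$ are both vertical. In degree less than $2n$, the form $\tilde\omega$ is closed. In degree $2n$, the operator $D\omega=d\tilde\omega$ is the Rumin differential \cite{rumin}. It commutes with contactomorphisms and vanishes on $\cI$ and on exact forms.

A \emph{smooth valuation} is a functional $\mu=[[\phi,\omega]]$ of the form
\[
\mu(X)=\int_X\phi+\int_{\nc(X)}\omega,\qquad\phi\in\Omega^{2n+1}(M),\quad\omega\in\Omega^{2n}(\p_M),
\]
where $\nc(X)$ is the conormal cycle of a compact submanifold with corners. By \cite{bernig_broecker}, the closed vertical form
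\[
\tau_\mu=D\omega+\pi^*\phi
\]
depends only on $\mu$.

The space $\cV^{-\infty}(M)$ of \emph{generalized valuations} is the dual of the space $\cV_c^\infty(M)$ of compactly supported smooth valuations. A generalized valuation $\psi$ defines currents $C$ on $M$ and $T$ on $\p_M$ by $\psi([[\phi,\omega]])=C(\phi)+T(\omega)$. By \cite{alesker_bernig}, this is a bijection onto the pairs $(C,T)$ with
\begin{equation}\label{eq_currents}
\partial T=0,\qquad T|_{\cI}=0,\qquad\pi_*T=\partial C.
\end{equation}
The Euler characteristic corresponds to $C=\int_M$ and $T=0$. Diffeomorphisms act by $(g^*\psi)(g^*\mu)=\psi(\mu)$.

\subsection{The cosphere bundle of the Heisenberg group}\label{subsec_heis}

We denote the real inner product of $\C^n$ by a dot. The group law and the left-invariant contact form of $\HH$ are
\[
(z,t)(z',t')=\bigl(z+z',\,t+t'+\tfrac12(iz)\cdot z'\bigr),\qquad\vartheta=dt-\tfrac12(iz)\cdot dz.
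\]
We write $\vol$ for the volume form and also for its pull-back to $\p_\HH$.

Left translations identify $\p_\HH$ with $\HH\times S$, where $S\cong S^{2n}$ is the set of rays of covectors $p\cdot dz+s\vartheta$. The characteristic covectors correspond to the two poles $p=0$. We cover $S$ by the charts
\[
A=\{p\cdot dz+s\vartheta:|p|=1\}\cong S^{2n-1}\times\R,\qquad B_\pm=\{q\cdot dz\pm\vartheta\}\cong\C^n.
\]
The contact forms in these charts are $\alpha_A=p\cdot dz+s\vartheta$ and $\alpha_\pm=q\cdot dz\pm\vartheta$. A generalized valuation is \emph{regular} if its current $T$ is given by a smooth form on $\HH\times A$.

The dilations act by $(p,s)\mapsto(p,s/\lambda)$ and $q\mapsto\lambda q$. The orbits of $\U(n)\times\R_+$ on $S$ are the two poles, the equator $s=0$, and the two open sets $A\cap B_\pm$. On the open orbits the stabilizer is $\U(n-1)$.

A form has \emph{weight} $w$ if $\delta_\lambda^*\omega=\lambda^w\omega$ for all $\lambda$. Equivalently $E\omega=w\omega$, where $E=\frac{d}{d\lambda}\big|_1\delta_\lambda^*$. The basic weights are
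\begin{equation}\label{eq_weights}
\begin{array}{c|ccccccc}
&dz&\vartheta&p,\,dp&s,\,ds&\alpha_A&q,\,dq&\alpha_\pm\\ \hline
\text{weight}&1&2&0&-1&1&1&2
\end{array}
\end{equation}

\subsection{Complexes of invariant forms}

Let $\mathfrak h$ be the Lie algebra of $\HH$, and let
\[
\cA=(\Lambda\mathfrak h^*\otimes\Omega(S))^{\U(n)}
\]
be the complex of smooth $G$-invariant forms on $\p_\HH$. For $O\in\{A,B_+,B_-\}$, let $\cA_w(O)$ be the complex of smooth $G$-invariant forms of weight $w$ on $\HH\times O$. A homogeneous function that is smooth at the origin is a polynomial. Hence the elements of $\cA_w(O)$ are polynomial in $s$ or in $q$, and $\cA_w(O)$ is finite-dimensional.

\begin{Lemma}\label{lem_cohomology}
Let $\sigma_S$ be a $\U(n)$-invariant volume form on $S$.
\begin{enumerate}
\item The classes of $1,\sigma_S,\vol,\vol\wedge\sigma_S$ form a basis of $H^*(\cA)$.
\item The complex $\cA_w(A)$ is acyclic for $w\neq0,Q$.
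\item The classes of $1$ and $\vol$ form a basis of $\bigoplus_wH^*(\cA_w(B_\pm))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The space $(\Lambda\mathfrak h^*)^{\U(n)}$ has the basis $d\vartheta^j,\ \vartheta\wedge d\vartheta^j$, $0\leq j\leq n$. Its cohomology therefore has the basis $1,\vol$. Now apply the K\"unneth formula and the Poincar\'e lemma for polynomial forms. Taking $\U(n)$-invariants commutes with cohomology, and $\U(n)$ acts trivially on $H^*(S)$ and $H^*(S^{2n-1})$. Forms on $S^{2n-1}$ have weight $0$, which gives (2).
\end{proof}

For any one $\cB$ of these complexes, put
\[
C^j(\cB)=\cB^j/(\cB^j\cap\cI),\qquad W(\cB)=C^{2n}(\cB)/dC^{2n-1}(\cB),
\]
and let $Z(\cB)$ be the space of closed vertical elements of $\cB^{2n+1}$.

\begin{Lemma}\label{lem_rumin}
For $j<2n$, the map $H^j(\cB)\to H^j(C^\bullet(\cB))$ is onto. Moreover, the sequence
\[
H^{2n}(\cB)\longrightarrow W(\cB)\stackrel{D}{\longrightarrow}Z(\cB)\longrightarrow H^{2n+1}(\cB)
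\]
is exact.
\end{Lemma}

\begin{proof}
Since $\tilde\omega$ is unique, it has the same invariance and weight as $\omega$. If $\deg\omega<2n$ and $d\omega\in\cI$, or if $\deg\omega=2n$ and $D\omega=0$, then $\tilde\omega$ is a closed representative of $\omega$ modulo $\cI$. If $d\omega\in Z(\cB)$, then $d\omega=D\omega$.
\end{proof}

\subsection{Invariant generalized valuations}

The next proposition reduces the study of $\cV_k$ to smooth forms.

\begin{Proposition}\label{prop_reduction}
Let $w=Q-k$, and let $\cV_k^\circ\subset\cV_k$ be defined by $C=0$.
\begin{enumerate}
\item We have $\cV_0=\C\chi\oplus\cV_0^\circ$, and $\cV_k=\cV_k^\circ$ for $k\neq0$.
\item The space $\cV_k^\circ$ is isomorphic to the space of continuous functionals $\bar T$ on $C^{2n}(\cA)$ that vanish on the images of $d$ and of $E-w$.
\item The elements of $\cV_k^\circ$ whose current $T$ is supported on the characteristic covectors embed into $W(\cA_w(B_+))^*\oplus W(\cA_w(B_-))^*$.
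\end{enumerate}
\end{Proposition}

\begin{proof}
An invariant current $C$ is a multiple of $\int_\HH$, which gives (1).

The averaging map $\mathrm{Av}(\omega)=\int_\HH h^*\omega\,dh$ sends the compactly supported forms on $\HH\times S$ onto $\Lambda\mathfrak h^*\otimes\Omega(S)$. It commutes with $d$, with $\pi^*$, and with multiplication by left-invariant forms. The left-invariant currents are exactly those of the form $T=\bar T\circ\mathrm{Av}$ with $\bar T$ continuous. If $T$ is $G$-invariant, then averaging over $\U(n)$ identifies $\bar T$ with a functional on $\cA^{2n}$.

The first two conditions in \eqref{eq_currents} say that $\bar T$ vanishes on exact forms and on $\cI$. The third says that $\bar T$ vanishes on $(\Lambda^{2n}\mathfrak h^*)^{\U(n)}$. This follows from the first, since that space is spanned by $d(\vartheta\wedge d\vartheta^{n-1})$. Finally, $\delta_\lambda^*\mathrm{Av}=\lambda^Q\mathrm{Av}\,\delta_\lambda^*$. Thus the homogeneity condition $T\circ\delta_\lambda^*=\lambda^{-k}T$ is equivalent to $\bar T\circ(E-w)=0$. This proves (2).

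If $\bar T$ is supported at the poles, it depends only on finite jets there. It can then be applied to polynomial forms on $B_\pm$, and is determined by its values on them. It vanishes on those of weight different from $w$, on $\cI$, and on exact forms. This proves (3).
\end{proof}

\section{Homogeneous invariant forms}

We first record that the two closed orbit types impose opposite bounds on the weight.

\begin{Lemma}\label{lem_bounds}
\leavevmode
\begin{enumerate}
\item If $\cA_w(A)\neq0$, then $w$ is an integer and $w\leq Q$. The space $\cA^{2n+1}_Q(A)$ is spanned by $\vol$.
\item If $\cA^{2n+1}_w(B_\pm)$ contains a non-zero vertical form, then $w$ is an integer and $w\geq Q$. For $w=Q$, the vertical forms are the $\alpha_\pm\wedge\sigma$, where $\sigma$ is a $\U(n)$-invariant $2n$-form in $dz,dq$ with constant coefficients.
\end{enumerate}
\end{Lemma}

\begin{proof}
On $A$, the only generators of positive weight in \eqref{eq_weights} are $\vartheta$ and the $2n$ components of $dz$, and their weights add up to $Q$. This gives (1). On $B_\pm$, we may use $\alpha_\pm,dz,dq$ as a coframe. A vertical $(2n+1)$-form is then $\alpha_\pm\wedge\sigma$, where $\sigma$ is a polynomial $2n$-form in $dz,dq$. Such a form $\sigma$ has weight at least $2n$, with equality only if its coefficients are constant.
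\end{proof}

To count forms, let $\U(l)$ act diagonally on the real vector space $\C^l\oplus\C^l$, and give the two summands the weights $1$ and $0$. The exterior algebra has no invariants of odd degree. Let $g^l_i(x)$ be the generating polynomial of the invariants of degree $2i$, where the exponent of $x$ records the weight. Write $[m]=1+x+\dots+x^{m-1}$.

\begin{Lemma}\label{lem_invariants}
For $l\geq0$,
\[
g^l_{l+1}=x^2g^l_{l-1},\qquad g^l_l-xg^l_{l-1}=\frac{[l+1][l+2]}{[2]}.
\]
\end{Lemma}

\begin{proof}
The complexified exterior algebra is $\Lambda(\C^l\otimes\C^2)\otimes\Lambda((\C^l)^*\otimes\C^2)$. By skew Howe duality \cite{howe}, the first factor is the sum of the modules $S_{\gamma'}(\C^l)\otimes S_\gamma(\C^2)$ over the partitions $\gamma=(a,b)$ with $l\geq a\geq b\geq0$, and similarly for the second factor. By Schur's lemma, the invariants are $\bigoplus_\gamma S_\gamma(\C^2)\otimes S_\gamma(\C^2)$. Therefore
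\[
g^l_i=\sum_{\substack{a+b=i\\ l\geq a\geq b\geq0}}x^{2b}[a-b+1]^2.
\]
The substitution $(a,b)\mapsto(a-1,b-1)$ gives the first identity. The polynomial $h_l=g^l_l-xg^l_{l-1}$ equals $\sum_{i=0}^l(-x)^i[l+1-i]^2$. Hence $h_0=1$ and $h_l+xh_{l-1}=[l+1]^2$. The second identity follows by induction from $[l+2]+x[l]=[2][l+1]$.
\end{proof}

Fix $p\in S^{2n-1}$. For every $s$, the cotangent space of $\p_\HH$ at $(p,s)$, taken modulo $\alpha_A$, is identified with one graded $\U(n-1)$-module $F$. It is spanned by the invariant covectors
\[
(ip)\cdot dp,\qquad (ip)\cdot dz,\qquad\vartheta,\qquad ds,
\]
of weights $0,1,2,-1$, and by the components of $dz$ and $dp$ orthogonal to $\C p$. Let $f_j(x)$ be the generating Laurent polynomial of $(\Lambda^jF)^{\U(n-1)}$. With $g_i=g_i^{n-1}$, we have
\begin{equation}\label{eq_f}
\sum_jf_jy^j=(1+y)(1+xy)(1+x^2y)(1+x^{-1}y)\sum_ig_iy^{2i}.
\end{equation}

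\begin{Lemma}\label{lem_sum}
We have $\sum_{j=0}^{2n}(-1)^j(f_j-xf_{j-2})=P(x)$.
\end{Lemma}

\begin{proof}
Write \eqref{eq_f} as $(1+y)\sum_ju_jy^j$. Then $f_j=u_j+u_{j-1}$, and the sum telescopes to $u_{2n}-xu_{2n-2}$. Since $u_{2i}=g_i+(1+x+x^3)g_{i-1}$, this equals
\[
g_n+(1+x^3)g_{n-1}-(x+x^2+x^4)g_{n-2}.
\]
By Lemma \ref{lem_invariants}, it is $(1+x^3)(g_{n-1}-xg_{n-2})=(1+x^3)[n][n+1]/[2]$.
\end{proof}

\begin{Proposition}\label{prop_count}
\leavevmode
\begin{enumerate}
\item For $1\leq k\leq Q-1$, the map $D:W(\cA_k(A))\to Z(\cA_k(A))$ is an isomorphism, and both spaces have dimension $\sum_{j\geq k}c_j$.
\item If $\operatorname{Re}w<Q$, then $W(\cA_w(B_\pm))=0$.
\item The map $D$ is injective on $W(\cA_Q(B_\pm))$, and this space has dimension $\binom{n+2}{2}-1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) By Lemmas \ref{lem_cohomology} and \ref{lem_rumin}, $D$ is an isomorphism and $C^\bullet(\cA_k(A))$ is exact in degrees below $2n$. Hence
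\[
\dim W(\cA_k(A))=\sum_{j=0}^{2n}(-1)^j\dim C^j(\cA_k(A)).
\]
Modulo $\alpha_A$, the invariant $j$-forms that are polynomial in $s$ form the space $\C[s]\otimes(\Lambda^jF)^{\U(n-1)}$. For $j\leq 2n$, those lying in $\cI$ can be written uniquely as $d\alpha_A\wedge b$, and uniqueness shows that $b$ inherits invariance and homogeneity. As $d\alpha_A$ has weight $1$ and $s$ has weight $-1$,
\[
\sum_k\dim C^j(\cA_k(A))\,x^k=(f_j-xf_{j-2})(1+x^{-1}+x^{-2}+\cdots).
\]
Now apply Lemma \ref{lem_sum}.

(2) By Lemmas \ref{lem_cohomology} and \ref{lem_rumin}, $D$ is injective on $W(\cA_w(B_\pm))$ for every $w$. If $\operatorname{Re}w<Q$, its target vanishes by Lemma \ref{lem_bounds}.

(3) A form $\alpha_\pm\wedge\sigma$ as in Lemma \ref{lem_bounds} is closed if and only if $d\alpha_\pm\wedge\sigma=0$. Here $d\alpha_\pm$ is a constant $\U(n)$-invariant symplectic form on $\C^n\oplus\C^n$. Multiplication by it maps the invariant $2n$-forms onto the invariant $(2n+2)$-forms. By Lemma \ref{lem_invariants},
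\[
\dim Z(\cA_Q(B_\pm))=g^n_n(1)-g^n_{n+1}(1)=\binom{n+2}{2}.
\]
This space contains $\vol$, whose class spans $H^{2n+1}(\cA_Q(B_\pm))$. So the image of $D$ has codimension one.
\end{proof}

\section{Homogeneous valuations on the Heisenberg group}

We call a linear endomorphism \emph{Fredholm} if its kernel and cokernel are finite-dimensional. Its index is the dimension of the kernel minus that of the cokernel. If an endomorphism of a short exact sequence is Fredholm on two terms, then by the snake lemma it is Fredholm on the third, and the indices are additive. On a finite-dimensional space the index is zero.

\begin{Proposition}\label{prop_index}
Let $\mathcal E$ be a $\U(n)\times\R_+$-equivariant complex vector bundle over $S$. Suppose that on each open orbit the $\U(n-1)$-invariants in a fiber have dimension $r$. Then for every $w\in\C$, the operator $E-w$ on smooth $\U(n)$-invariant sections of $\mathcal E$ is Fredholm of index $-2r$.
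\end{Proposition}

\begin{proof}
Write $\Gamma(O)$ for the smooth invariant sections over $O$, and put $B=B_+\cup B_-$. An invariant partition of unity shows that
\[
0\to\Gamma(S)\to\Gamma(A)\oplus\Gamma(B)\to\Gamma(A\cap B)\to0
\]
is exact. The last space is $C^\infty(\R,\C^{2r})$, with $E$ acting as the derivative. There $E-w$ has index $2r$. It remains to show that $E-w$ is Fredholm of index $0$ on $\Gamma(O)$ for $O\in\{A,B_+,B_-\}$.

Let $Y\subset O$ be the closed orbit. Let $\Phi_t=\delta_{e^{\epsilon t}}$, with $\epsilon=1$ on $A$ and $\epsilon=-1$ on $B_\pm$. This flow fixes $Y$ and multiplies the normal coordinate by $e^{-t}$. By Borel's lemma and averaging, there is an exact sequence
\[
0\to\Gamma_\flat\to\Gamma(O)\to\widehat\Gamma\to0.
\]
Here $\Gamma_\flat$ consists of the sections vanishing to infinite order along $Y$, and $\widehat\Gamma$ of the invariant formal Taylor series along $Y$.

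Filter $\widehat\Gamma$ by the order of vanishing. Each graded piece is finite-dimensional, because $\U(n)$ is transitive on $Y$. On the piece of order $i$, the eigenvalues of $E$ have the form $e-\epsilon i$, where $e$ belongs to a fixed finite set. Thus $E-w$ is invertible on all pieces of large order. Solving order by order, it is invertible on a subspace of finite codimension in $\widehat\Gamma$. Hence it has index $0$ on $\widehat\Gamma$.

Let $K$ be a closed tube around $Y$ of any finite radius, so that $\Phi_tK\subset K$ for $t\geq0$. Iterating the estimate for $0\leq t\leq1$, we find for every $l$ a constant $c$ with
\[
\|\Phi_t^*f\|_{C^l(K)}\leq ce^{ct}\|f\|_{C^l(\Phi_tK)},\qquad t\geq0.
\]
For $f\in\Gamma_\flat$, the right-hand side decays faster than every exponential. Therefore
\[
f\mapsto-\epsilon\int_0^\infty e^{-\epsilon wt}\,\Phi_t^*f\,dt
\]
maps $\Gamma_\flat$ to itself. By the fundamental theorem of calculus, it is a two-sided inverse of $E-w$.
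\end{proof}

\begin{Proposition}\label{prop_kernel}
The kernel of $E-w$ on $W(\cA)$ is one-dimensional for $w=0$, and trivial otherwise.
\end{Proposition}

\begin{proof}
Let $\omega$ represent an element of the kernel. Then $\tau=D\omega$ is a smooth vertical form of weight $w$ on all of $\p_\HH$. Suppose that $\tau\neq0$. Then $\tau$ is non-zero over $A$ and over at least one of $B_\pm$. Lemma \ref{lem_bounds} gives $w=Q$ and $\tau=c\vol$ with $c\neq0$. This is impossible, since $\tau$ is exact in $\cA$ and $\vol$ is not.

So $\tau=0$. By Lemmas \ref{lem_cohomology} and \ref{lem_rumin}, the class of $\omega$ is a multiple of the class of $\sigma_S$. The latter is non-zero in $W(\cA)$, because integration over $S$ vanishes on $\cI$ and on exact forms. It is annihilated by $E$, because $E\sigma_S$ is exact by Cartan's formula on $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_all}]
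Let $w=Q-k$. For $0\leq j\leq2n$, the space $C^j=C^j(\cA)$ consists of the invariant sections of an equivariant bundle over $S$. Proposition \ref{prop_index} applies to it with $r=f_j(1)-f_{j-2}(1)$.

By Lemmas \ref{lem_cohomology} and \ref{lem_rumin}, the cohomology of $C^\bullet$ is finite-dimensional in degrees below $2n$. Induction on $j\leq 2n$ shows that $E-w$ is Fredholm on $dC^{j-1}$ and on $C^j/dC^{j-1}$. For $j<2n$, its indices on $C^j/dC^{j-1}$ and on $dC^j$ agree. By Lemma \ref{lem_sum},
\[
\ind(E-w)|_{W(\cA)}=\sum_{j=0}^{2n}(-1)^j\ind(E-w)|_{C^j}=-2P(1)=-2n(n+1).
\]
By Proposition \ref{prop_kernel}, the cokernel of $E-w$ on $W(\cA)$ has dimension $2n(n+1)$ if $k\neq Q$, and $2n(n+1)+1$ if $k=Q$.

A continuous operator of Fr\'echet spaces whose range has finite codimension has closed range. Hence every functional on $C^{2n}$ that vanishes on $(E-w)C^{2n}$ is continuous. By Proposition \ref{prop_reduction}, $\cV_k^\circ$ is the full dual of the cokernel just computed. In degree $0$ we have to add $\chi$.
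\end{proof}

\section{Regular valuations and the Steiner formula}

\subsection{Classification in positive degree}

Let $1\leq k\leq Q-1$ and $\eta\in\cA_k^{2n}(A)$. Over $A\cap B_\pm$ and modulo $\alpha_\pm$, the form $\eta$ is a $2n$-form in $dz,dq$. Its coefficients are homogeneous functions of $q\in\C^n\setminus\{0\}$ of degree $k-2n$, so they are integrable near $q=0$. Let $a$ be the antipodal map of $\p_\HH$. Since $a^*\tau_\mu$ is vertical, the integral
\[
\psi_\eta(\mu)=\int_{\HH\times A}\eta\wedge a^*\tau_\mu,\qquad\mu\in\cV_c^\infty(\HH),
\]
converges absolutely. It defines an element $\psi_\eta\in\cV_k$. If $\omega$ has compact support in $\HH\times A$, then Stokes' theorem gives
\begin{equation}\label{eq_stokes}
\psi_\eta([[0,\omega]])=\pm\int\omega\wedge a^*D\eta.
\end{equation}
Thus $\psi_\eta$ is regular.

For a smooth form $\eta$, the formula defining $\psi_\eta$ is the usual way of viewing $X\mapsto\int_{\nc(X)}\eta$ as a generalized valuation \cite{alesker_bernig}. The horizontal perimeter and the integrals in Corollary \ref{cor_three} are understood in this sense. The integral $\int_{\nc(X)}\eta$ itself converges for every compact smooth domain whose conormal cycle is transversal to the characteristic covectors, because $q$ is then a coordinate on $\nc(X)$ near each intersection point.

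Let $R$ be the Reeb field of $\alpha_A$. It generates the sub-Riemannian geodesic flow. Above a relatively compact non-characteristic part of $\partial X$, the volume of the outer tube of small radius $r$ is obtained by integrating $\int_0^r\exp(\rho R)^*\iota_R\vol\,d\rho$ over the conormal cycle. The coefficient of $r^j/j!$ in the local Steiner formula is therefore given by
\begin{equation}\label{eq_steiner}
\mathcal L_R^{j-1}\iota_R\vol\in\cA_{Q-j}^{2n}(A).
\end{equation}
For $j=1$ this is the horizontal perimeter.

\begin{proof}[Proof of Theorem \ref{thm_regular}]
Let $\psi\in\cR_k$. Over $A$ we have $T(\omega)=\int\omega\wedge\tau$ for a smooth form $\tau$. By \eqref{eq_currents}, invariance and homogeneity, $\tau\in Z(\cA_k(A))$. If $\tau=0$, then $T$ is supported on the characteristic covectors. As $\operatorname{Re}(Q-k)<Q$, Propositions \ref{prop_reduction} and \ref{prop_count} then give $\psi=0$. So $\psi\mapsto\tau$ embeds $\cR_k$ into $Z(\cA_k(A))$.

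By Lemma \ref{lem_bounds}, $\cR_k=0$ unless $k\in\{1,\dots,Q\}$, and $\cR_Q$ is spanned by the volume. For $1\leq k\leq Q-1$, the embedding is onto by \eqref{eq_stokes} and Proposition \ref{prop_count}. This gives the dimension formula, and shows that $\eta\mapsto\psi_\eta$ is an isomorphism $W(\cA_k(A))\to\cR_k$.

In particular $\dim\cR_{Q-1}=c_{2n+1}=1$. The form $\iota_R\vol$ is not in $\cI$, since it is non-zero on conormal cycles. There are no $(2n-1)$-forms of weight $Q-1$ over $A$. Hence $\iota_R\vol$ spans $W(\cA_{Q-1}(A))$.

Finally, $P$ is palindromic of degree $2n+1$. Therefore
\[
\sum_{k=1}^{Q-1}\dim\cR_k=P'(1)=\frac{2n+1}{2}P(1)=\frac{n(n+1)(2n+1)}{2}.\qedhere
\]
\end{proof}

\subsection{The three-dimensional case}

\begin{proof}[Proof of Corollary \ref{cor_three}]
For $n=1$ we have $P=1+x^3$, so all four spaces are one-dimensional. Write $p=e^{i\varphi}$ and
\[
\nu=p\cdot dz,\qquad\beta=(ip)\cdot dz,\qquad\kappa=d\varphi-s\nu.
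\]
Then $\vol=\nu\wedge\beta\wedge\vartheta$, $\alpha_A=\nu+s\vartheta$, and
\[
d\nu=d\varphi\wedge\beta,\quad d\beta=-d\varphi\wedge\nu,\quad d\vartheta=-\nu\wedge\beta,\quad d\alpha_A=\kappa\wedge\beta+ds\wedge\vartheta.
\]
The Reeb field satisfies $\nu(R)=1$ and is annihilated by $\beta,\vartheta,\kappa,ds$. Hence $\mathcal L_R\vartheta=-\beta$, $\mathcal L_R\beta=\kappa$ and $\mathcal L_R\kappa=ds-s^2\beta$. The first three forms \eqref{eq_steiner} are
\[
\beta\wedge\vartheta,\qquad\kappa\wedge\vartheta,\qquad(ds-s^2\beta)\wedge\vartheta-\kappa\wedge\beta.
\]
The third is congruent to $s^2\beta\wedge\vartheta+2d(s\vartheta)$ modulo $\cI$. On $\nc(X)$, the forms $\beta\wedge\vartheta$, $\kappa\wedge\vartheta$ and $s^2\beta\wedge\vartheta$ restrict to $d\mathcal P$, $\mathsf H\,d\mathcal P$ and $s^2d\mathcal P$.

It remains to see that the last two have non-zero classes in $W$. We compute modulo $\alpha_A$. In weight $2$, the $2$-forms have the basis $\kappa\wedge\vartheta,\ s\beta\wedge\vartheta$, and we divide only by $d\vartheta\equiv-s\beta\wedge\vartheta$. In weight $1$, they have the basis
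\[
s^2\beta\wedge\vartheta,\qquad s\kappa\wedge\vartheta,\qquad ds\wedge\vartheta,\qquad\kappa\wedge\beta,
\]
and we divide by $d\alpha_A$, by $d\beta\equiv s\kappa\wedge\vartheta$ and by $d(s\vartheta)\equiv ds\wedge\vartheta-s^2\beta\wedge\vartheta$. The quotients are spanned by $\kappa\wedge\vartheta$ and by $s^2\beta\wedge\vartheta$ respectively.
\end{proof}

\section{Generalized valuations on the CR sphere}

\subsection{Valuations attached to a CR structure}

Let $M^{2n+1}$ be a strictly pseudoconvex CR manifold with contact distribution $\mathcal H$. Choose a contact form $\theta$ with positive Levi form, and orient $M$ by $\theta\wedge d\theta^n$. The characteristic covectors form two sections $\Sigma_\pm=[\pm\theta]$ of $\p_M$.

At a point $\xi\in\Sigma_\pm$ over $y\in M$, the contact hyperplane of $\p_M$ is $d\pi^{-1}(\mathcal H_y)$. It is the direct sum of its intersection with $T_\xi\Sigma_\pm$ and the tangent space to the fiber. The first summand is identified with $\mathcal H_y$ by $d\pi$. The second is $\mathcal H_y^*\otimes(T_yM/\mathcal H_y)$, which the Levi bracket identifies with $\mathcal H_y$. A unitary frame of $\mathcal H_y$ thus identifies the contact hyperplane with $\C^n\oplus\C^n$.

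For $\mu\in\cV_c^\infty(M)$, write $\tau_\mu=\pi^*\theta\wedge\sigma^\pm_\mu$ at the points of $\Sigma_\pm$. The restriction of $\sigma_\mu^\pm$ to the contact hyperplane is uniquely determined. Let $\ell$ be a $\U(n)$-invariant linear functional on the constant $2n$-forms on the real vector space $\C^n\oplus\C^n$. Then $\ell(\sigma_\mu^\pm)$ does not depend on the frame, and is a smooth compactly supported function on $M$. We define a generalized valuation by
\begin{equation}\label{eq_psi_l}
\psi_\ell^\pm(\mu)=\int_M\ell(\sigma_\mu^\pm)\,\theta\wedge d\theta^n.
\end{equation}
If $\theta$ is replaced by $f\theta$ with $f>0$, then $\sigma_\mu^\pm$ is multiplied by $f^{-1}$ and the unitary frame by $f^{-1/2}$. Hence $\ell(\sigma_\mu^\pm)$ is multiplied by $f^{-n-1}$, while $\theta\wedge d\theta^n$ is multiplied by $f^{n+1}$. So $\psi_\ell^\pm$ depends only on the CR structure. Since $D$ is a differential operator, the current $T$ of $\psi_\ell^\pm$ is supported on $\Sigma_\pm$.

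\subsection{Uniqueness}

We identify $\HH$ with the quadric $\{(z,u)\in\C^n\times\C:\operatorname{Im}u=|z|^2\}$ by $u=-4t+i|z|^2$. The Cayley transform identifies this quadric with the complement of a point in $S^{2n+1}$. The group $\mathrm{PU}(n+1,1)$ contains $G$, the dilations, and the maps
\[
g_b(z,u)=\frac{(z+bu,\ u)}{1-2i\sum_jz_j\bar b_j-i|b|^2u},\qquad b\in\C^n.
\]
The map $g_b$ fixes the origin, and its differential there is $(z,t)\mapsto(z-4tb,t)$. It follows that $\mathrm{PU}(n+1,1)$ is transitive on the non-characteristic part of the cosphere bundle.

\begin{Lemma}\label{lem_support}
The current $T$ of a $\mathrm{PU}(n+1,1)$-invariant generalized valuation on $S^{2n+1}$ is supported on $\Sigma_+\cup\Sigma_-$.
\end{Lemma}

\begin{proof}
By transitivity, outside $\Sigma_+\cup\Sigma_-$ the current $T$ is given by a smooth, invariant, vertical $(2n+1)$-form $\tau$. It suffices to show that $\tau$ vanishes at the point $\xi$ over the origin with $p=e_1$ and $s=0$.

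The dilations fix $\xi$, so $\tau_\xi$ has weight $0$. As $\alpha_A$ has weight $1$, table \eqref{eq_weights} leaves only the possibility
\[
\tau_\xi=c\,\alpha_A\wedge ds\wedge\sigma_p,
\]
where $\sigma_p$ is the volume form of the sphere $|p|=1$. Suppose that $c\neq0$. Then the kernel $\{\alpha_A=ds=dp=0\}$ of $\tau_\xi$ is preserved by the stabilizer of $\xi$. This kernel is the tangent space to the conormal bundle of the hyperplane $\Pi=\{\operatorname{Re}z_1=0\}$. The tangent space to the conormal bundle of a hypersurface determines its $2$-jet. Consequently, for every $g$ fixing $\xi$, the function $\operatorname{Re}z_1\circ g$ vanishes to third order on $\Pi$ at the origin.

Take $g=g_b$ with $b=ie_1$, which fixes $\xi$. Along the curve $z=iye_1$, $t=0$ in $\Pi$, we have
\[
\operatorname{Re}z_1\circ g=\operatorname{Re}\frac{iy-y^2}{1-2iy+y^2}=-3y^2+O(y^3).
\]
This contradiction shows that $c=0$.
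\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cr}]
The current $C$ of an invariant generalized valuation is a multiple of $\int_{S^{2n+1}}$. So the space in question is $\C\chi\oplus\mathcal U$, where $\mathcal U$ is defined by $C=0$. By transitivity, restriction to $\HH$ embeds $\mathcal U$ into $\cV_0^\circ$. Lemma \ref{lem_support} and Proposition \ref{prop_reduction} then give an embedding
\begin{equation}\label{eq_embedding}
\mathcal U\longrightarrow W(\cA_Q(B_+))^*\oplus W(\cA_Q(B_-))^*.
\end{equation}

We claim that it is onto. For $\omega\in\cA_Q^{2n}(B_\pm)$, write $D\omega=\alpha_\pm\wedge\sigma_\omega$ as in Lemma \ref{lem_bounds}. By Proposition \ref{prop_count}, the map $\omega\mapsto\sigma_\omega$ is injective on $W(\cA_Q(B_\pm))$. Hence every functional on this space has the form $\omega\mapsto\ell(\sigma_\omega)$ with $\ell$ invariant under $\U(n)$.

Now compute \eqref{eq_psi_l} on $\HH$ with a left-invariant contact form and frame. Since $D$ commutes with $\mathrm{Av}$, the functional $\bar T$ associated with $\psi_\ell^\pm$ is a fixed non-zero multiple of $\omega\mapsto\ell(\sigma_\omega)$ on $W(\cA_Q(B_\pm))$, and it vanishes at the other pole. Subtracting a multiple of $\chi$ moves $\psi_\ell^\pm$ into $\mathcal U$ and does not change $T$. This proves the claim, and also the statement on spanning.

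By Proposition \ref{prop_count}, the space of invariant generalized valuations has dimension
\[
1+2\left(\binom{n+2}{2}-1\right)=n^2+3n+1.
\]
Complex conjugation normalizes $\mathrm{PU}(n+1,1)$ and exchanges $\Sigma_+$ with $\Sigma_-$. It therefore fixes $\chi$ and exchanges the two summands in \eqref{eq_embedding}. Its fixed subspace has dimension $\binom{n+2}{2}$.
\end{proof}

\end{document}
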